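\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\vep}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\cF}{\mathcal F}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hspace*{\fill}$\Box$\medskip}

\title{A Short Proof of the Bosonization of\\
Level $-1/2$ Vertex Operators of $U_q(C_n^{(1)})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Jing--Koyama formulas for the $q$-vertex
operators between the four admissible $U_q(C_n^{(1)})$-modules of level
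$-1/2$. The two difficult intertwining relations both follow from one fact:
between locally finite $U_q(sl_2)$-modules, an operator of negative weight
that commutes with $e$ is zero.
\end{abstract}

\section{Introduction}

The $q$-vertex operators of Frenkel and Reshetikhin \cite{FR} are the
intertwiners from which correlation functions of solvable lattice models are
built \cite{JM}. To compute with them one wants formulas in free bosons, such
as those found for $U_q(\widehat{sl}_2)$ at level one in \cite{JMMN}.

At level $-1/2$, Koyama \cite{K} obtained such formulas for
$U_q(\widehat{sl}_2)$. Jing, Koyama and Misra \cite{JKM} then quantized the
Feingold--Frenkel modules \cite{FF} of $\widehat{sp}_{2n}$, and Jing and
Koyama \cite{JK} bosonized the vertex operators between these modules.

In each formula one component $\phi$ is an explicit field, and the others are
iterated $q$-commutators of $\phi$. The work lies in proving that the result
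intertwines the Chevalley generators. The survey \cite{JMi} notes that the
usual method, based on coproducts of Drinfeld generators, does not suffice in
type $C$, and refers to the direct calculation of \cite{JK}. We know of no
other proof for $n\ge2$. That calculation has two hard parts. One is a
Serre-like relation for $\phi$, obtained from triple operator products. The
other is the relation with $e_0$, a nested bracket of length $2n-1$, through
which $\phi$ is moved with the help of five lemmas.

Here neither calculation is needed. The four modules are not integrable, but
they are locally finite for the $U_q(sl_2)$ at the vertex $1$. In each of the
two relations, the difference of the two sides has negative weight for this
vertex. So it is enough to show that the difference commutes with $e_1$. For
the first relation this is automatic, and for the second it takes a few lines.
The argument gives a criterion valid at any level (Proposition
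\ref{P:crit}), which yields type II as well as type I.

The vanishing principle is due to Kashiwara, Miwa, Petersen and Yung
\cite[Appendix B]{KMPY}, who used it to deduce the Serre relations from
integrability. The fields, their exchange relations with the currents, and the
plan of reducing everything to one relation with $e_0$ come from
\cite{K,JK}. We prove all that we use from those two papers. What we quote is
Drinfeld's presentation, the modules of \cite{JKM}, and standard facts on
locally finite modules.

Section 2 sets up the notation and states the theorem. Section 3 reduces it to
a single relation, which is proved in Section 4. We assume $n\ge2$ until
Section 5, which gives the changes for $n=1$.

\section{Bosonic fields and $q$-vertex operators}

\subsection{The quantum affine algebra}

The ground field is ${\bf K}={\bf C}(q^{1/4})$. We write
\[
p=q^{1/2},\qquad [k]=\frac{q^k-q^{-k}}{q-q^{-1}},\qquad [2]_1=p+p^{-1},
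\qquad [a,b]_v=ab-vba .
\]
Let $P=\bigoplus_{i=1}^n{\bf Z}\vep_i$ with
$(\vep_i|\vep_j)=\frac12\delta_{ij}$. The roots $\al_i=\vep_i-\vep_{i+1}$
$(i<n)$ and $\al_n=2\vep_n$ span the lattice $Q$. Put $\theta=2\vep_1$,
$\al_0=\delta-\theta$, $\lambda_n=\vep_1+\dots+\vep_n$ and
$q_i=q^{(\al_i|\al_i)/2}$. Thus $q_1=p$. The coroots are denoted by $h_i$.

Let $U$ be the algebra $U_q(C_n^{(1)})$ without the degree operator. It has
Chevalley generators $e_i,f_i,t_i^{\pm1}$ $(0\le i\le n)$ and coproduct
\[
\Delta(t_i)=t_i\otimes t_i,\quad
\Delta(e_i)=e_i\otimes1+t_i\otimes e_i,\quad
\Delta(f_i)=f_i\otimes t_i^{-1}+1\otimes f_i .
\]
Put $K_\theta=t_1^2\cdots t_{n-1}^2t_n$, and adjoin a square root of the
central element $\gamma=t_0K_\theta$.

We use Drinfeld's presentation of $U$ \cite{Dr,B}, in the explicit form of
\cite[Theorem 2.2]{J}. Its generators are $x_i^\pm(k)$, $a_i(l)$,
$t_i^{\pm1}$ $(1\le i\le n)$ and $\gamma^{\pm1/2}$, with $x_i^+(0)=e_i$ and
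$x_i^-(0)=f_i$. Among its relations are
\begin{equation}\label{E:dr}
\begin{gathered}
{}[x_j^-(1),e_i]=0\quad(i\ne j),\qquad [x_j^-(1),f_i]=0\quad(|i-j|>1),\\
[x_j^-(1),f_i]_{q^{-(\al_i|\al_j)}}=-[x_i^-(1),f_j]_{q^{-(\al_i|\al_j)}},
\end{gathered}
\end{equation}
and the Serre relation that is cubic in $f_{n-1}$ and linear in $x_n^-(1)$.
The presentation is invariant under the ${\bf K}$-linear involution
\[
\omega:\quad x_i^\pm(k)\mapsto x_i^\mp(-k),\quad a_i(l)\mapsto-a_i(-l),\quad
t_i\mapsto t_i^{-1},\quad \gamma^{1/2}\mapsto\gamma^{-1/2}.
\]
The remaining Chevalley generators are
\begin{equation}\label{E:e0}
e_0=\frac{(-1)^{n-1}}{[2]_1}\,b\,K_\theta^{-1},\qquad
f_0=q^{n+1}\omega(e_0),
\end{equation}
where $b$ is the nested bracket
\[
b=[f_1,[f_2,\cdots[f_n,\cdots[f_2,x_1^-(1)]\cdots]\cdots]]
\]
with indices $1,2,\dots,n,\dots,2$. The outermost bracket has parameter $1$,
the bracket with $f_n$ has parameter $q^{-1}$, and all others have parameter
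$p^{-1}$. The central factor in $e_0$ is a choice of normalization. It
determines the scalar in $f_0$, which we check in Remark 1.

We also use the following standard fact \cite[Theorem 5.15]{Ja}, for
$\mathfrak g=sp_{2n}$ and $\mathfrak g=sl_n$.
\begin{itemize}
\item[(P)] Let $\lambda$ be dominant integral. The $U_q(\mathfrak g)$-module
generated by a vector $v$ of weight $\lambda$, subject to $e_iv=0$ and
$f_i^{\langle h_i,\lambda\rangle+1}v=0$ for all $i$, is irreducible and has
the classical character.
\end{itemize}

\subsection{The modules of level $-1/2$}

Take mutually commuting families of bosons $a_i(k)$ and $b_i(k)$ with
\[
[a_i(k),a_j(l)]=\delta_{k+l,0}\frac{[k(\al_i|\al_j)][-k/2]}{k},\qquad
[b_i(k),b_j(l)]=k\,\delta_{ij}\delta_{k+l,0}.
\]
For $\al\in P+\frac12{\bf Z}\lambda_n$ and $\be\in P$, let $\cF_{\al,\be}$ be
their Fock space with vacuum $|\al,\be\rangle$. On it $\nu(0)=(\nu|\al)$ for
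$\nu\in P$, and $b_i(0)=2(\vep_i|\be)$. The operator $e^\nu$ adds $\nu$ to
$\al$, and $e^{b_i}$ adds $\vep_i$ to $\be$. The vacuum has degree
$(\al|\al)-(\be|\be-\lambda_n)$, and $a_i(k)$, $b_i(k)$ have degree $k$. With
all sums over $k\ge1$, set
\begin{align*}
Y_i^\pm(z)&=\exp\Big(\pm\sum\frac{q^{\pm k/4}a_i(-k)}{[-k/2]}z^k\Big)
\exp\Big(\mp\sum\frac{q^{\pm k/4}a_i(k)}{[-k/2]}z^{-k}\Big)
e^{\pm\al_i}z^{\mp2\al_i(0)},\\
Z_i^\pm(z)&=\exp\Big(\pm\sum\frac{b_i(-k)}{k}z^k\Big)
\exp\Big(\mp\sum\frac{b_i(k)}{k}z^{-k}\Big)e^{\pm b_i}z^{\pm b_i(0)},\\
\chi_i^+(z)&=\frac{Z_i^+(pz)-Z_i^+(p^{-1}z)}{(p-p^{-1})z},\qquad
\chi_i^-(z)=Z_i^-(z).
\end{align*}
Let $Q_i^-$ be the coefficient of $z^{-1}$ in $\chi_i^-(z)$, and let
$\cF'_{\al,\be}\subset\cF_{\al,\be}$ be the common kernel of the $Q_i^-$.

\begin{theorem}[\cite{JKM}]\label{T:JKM}
The algebra $U$ acts on $\bigoplus\cF_{\al,\be}$ with $\gamma=q^{-1/2}$ and
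$t_i=q^{\al_i(0)}$, the currents $X_i^\pm(z)=\sum_kx_i^\pm(k)z^{-k-1}$ being
\begin{align*}
X_i^\pm(z)&=\chi_i^\pm(z)\chi_{i+1}^\mp(z)Y_i^\pm(z)\qquad(i<n),\\
X_n^\pm(z)&=\frac{\mp1}{(q-q^{-1})z}\,
\chi_n^\pm(pz)\chi_n^\pm(p^{-1}z)Y_n^\pm(z).
\end{align*}
The following subspaces are irreducible highest weight modules $V(\mu_i)$. The
weights are given modulo $\delta$, and $r_i$ is the degree of $|\mu_i\rangle$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l|l|c}
i&V(\mu_i)&\mu_i&|\mu_i\rangle&r_i\\ \hline
1&\bigoplus_{\al\in Q}\cF'_{\al,\al}&-\frac12\Lambda_0&|0,0\rangle&0\\
2&\bigoplus_{\al\in Q+\vep_1}\cF'_{\al,\al}&\Lambda_1-\frac32\Lambda_0&
b_1(-1)|\vep_1,\vep_1\rangle&-\frac12\\
3&\bigoplus_{\al\in Q}\cF'_{\al-\lambda_n/2,\al}&-\frac12\Lambda_n&
|-\frac12\lambda_n,0\rangle&\frac n8\\
4&\bigoplus_{\al\in Q+\vep_n}\cF'_{\al-\lambda_n/2,\al}&
\Lambda_{n-1}-\frac32\Lambda_n&|-\frac12\lambda_n-\vep_n,-\vep_n\rangle&
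\frac n8
\end{array}
\]
\end{theorem}

The $a_i(k)$ are scaled as in \cite{JK}. We have removed the normal ordering
from the currents $X_n^\pm$ of \cite{JKM} by means of
$Z_n^\pm(z)Z_n^\pm(w)=(z-w)\no{Z_n^\pm(z)Z_n^\pm(w)}$.

\medskip
\noindent{\it Remark 1.} The scalar in $f_0$ is printed differently in
\cite{J} and \cite{JK}, so we verify the value in (\ref{E:e0}). The vector
$|\mu_1\rangle$ is killed by $e_i$ and $f_i$ for $i\ge1$. By (P), the degree
$-1$ part of $V(\mu_1)$ is the adjoint module generated by $f_0|\mu_1\rangle$.
It contains $u=x_1^+(-1)|\mu_1\rangle$, of weight $\al_1$. Only one monomial
of $b$ and one of $\omega(b)$ contribute to
\[
b\,\omega(b)|\mu_1\rangle
=q^{1-n}x_1^-(1)\,f_2\cdots f_n\cdots f_2f_1\;e_1e_2\cdots e_n\cdots e_2\,u .
\]
Each $e_i$ here moves along a root string of length two, except $e_1$, which
makes the top step of a string of length three. So the right side is
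$q^{1-n}[2]_1x_1^-(1)u$. The relation
$[x_1^+(-1),x_1^-(1)]=(\gamma^{-1}t_1-\gamma t_1^{-1})/(p-p^{-1})$ gives
$x_1^-(1)u=[2]_1e_0f_0|\mu_1\rangle$. Since $K_\theta^{-1}$ contributes
$q^{-2}$, we get
$e_0\,\omega(e_0)|\mu_1\rangle=q^{-n-1}e_0f_0|\mu_1\rangle\ne0$.

\subsection{The vertex operators}

The level zero module $V_z$ has a ${\bf K}[z^{\pm1}]$-basis $v_k,v_{\ov k}$
$(1\le k\le n)$ of weights $\vep_k,-\vep_k$. The nonzero actions are, for
$1\le k<n$,
\[
\begin{array}{llll}
e_kv_{k+1}=v_k,&e_kv_{\ov k}=-v_{\ov{k+1}},&e_nv_{\ov n}=v_n,&
e_0v_1=zv_{\ov1},\\
f_kv_k=v_{k+1},&f_kv_{\ov{k+1}}=-v_{\ov k},&f_nv_n=v_{\ov n},&
f_0v_{\ov1}=z^{-1}v_1.
\end{array}
\]

\begin{definition}[\cite{FR}]
A vertex operator of type I from $V(\mu_i)$ to $V(\mu_j)$ is a series
$\Phi(z)=\sum_a\Phi_a(z)\otimes v_a$, with components in
$\Hom(V(\mu_i),V(\mu_j))[[z^{\pm1}]]$, such that $\Phi(z)u=\Delta(u)\Phi(z)$
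for $u\in U$ and the coefficient of $z^m$ has degree $r_j-r_i-m$. Type II is
defined in the same way for $\Psi(z)=\sum_av_a\otimes\Psi_a(z)$.
\end{definition}

The degree condition says that $z^{r_i-r_j}\Phi(z)$ also commutes with the
degree operator.

For $l\neq0$ the matrix $([l(\al_i|\al_j)])_{1\le i,j\le n}$ is invertible, as
one sees at $q=1$. So there is a unique linear combination $a_{\ov1}(l)$ of
the $a_i(l)$ with $[a_j(k),a_{\ov1}(l)]=\delta_{j1}\delta_{k+l,0}$. Define
\begin{align*}
A^\pm(\zeta)&=\exp\Big(\pm\sum\frac{[k/2]}{k}q^{\mp k/4}
a_{\ov1}(-k)\zeta^k\Big)\\
&\qquad\times\exp\Big(\pm\sum\frac{[k/2]}{k}q^{\mp k/4}
a_{\ov1}(k)\zeta^{-k}\Big)e^{\pm\vep_1}\zeta^{\mp2\vep_1(0)},\\
B^\pm(\zeta)&=A^\pm(\zeta)\chi_1^\pm(\zeta).
\end{align*}

\begin{theorem}[Jing--Koyama \cite{JK}]\label{T:main}
For $(i,j)=(1,2)$, $(2,1)$, $(3,4)$, $(4,3)$ respectively, put
$s=0,1,\frac12,\frac12$ and $v_{ij}=v_{\ov1},v_1,v_n,v_{\ov n}$. Let $c_{ij}$
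and $c'_{ij}$ be nonzero constants, and let $k$ range over $1,\dots,n-1$.

1) A vertex operator of type I from $V(\mu_i)$ to $V(\mu_j)$ is given by
$\Phi_{\ov1}(z)=c_{ij}\,\zeta^sB^+(\zeta)$, where $\zeta=q^{n+1/2}z$, and
\begin{equation}\label{E:recI}
\Phi_{\ov{k+1}}=-[\Phi_{\ov k},f_k]_{p},\qquad
\Phi_n=[\Phi_{\ov n},f_n]_q,\qquad \Phi_k=[\Phi_{k+1},f_k]_{p}.
\end{equation}

2) A vertex operator of type II is given by
$\Psi_1(z)=c'_{ij}\,\zeta^sB^-(\zeta)$, where $\zeta=q^{-1/2}z$, and
\begin{equation}\label{E:recII}
\Psi_{k+1}=[\Psi_k,e_k]_{p},\qquad \Psi_{\ov n}=[\Psi_n,e_n]_q,\qquad
\Psi_{\ov k}=-[\Psi_{\ov{k+1}},e_k]_{p}.
\end{equation}

3) These are all the nonzero vertex operators for the given pair. Exactly one
value of $c_{ij}$ gives
\[
\Phi(z)|\mu_i\rangle=|\mu_j\rangle\otimes v_{ij}+\cdots,
\]
where the omitted terms have lower weight in $V(\mu_j)$ and no negative powers
of $z$. For $(i,j)=(1,2)$ this value is $c_{12}=1$. Type II can be normalized
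in the same way by a unique $c'_{ij}$.
\end{theorem}

\noindent{\it Remark 2.} The statement corrects some misprints in the arXiv
text of \cite{JK}. In type II, the factors $Z_1^+$ and $q^{-3k/4}$ there
should be $Z_1^-$ and $q^{3k/4}$. The zero mode $\lambda_1(0)$ is to be read
as $2\vep_1(0)$, and the overall power $s$ is the one forced by the grading.
The sign $(-1)^n$ printed in $e_0$ would replace $z$ by $-z$ in both formulas.
No normalization is prescribed there for type II, and the choice $c'_{12}=1$
made there is allowed by part 2.

\section{Reduction to one intertwining relation}

\subsection{Relations with the currents}

Call a series in $\zeta,w$ {\it regular} if, on each vector, the powers of
both variables are bounded below. The contraction of $Z_i^{\epsilon}(\zeta)$
with $Z_i^{\epsilon'}(w)$ is $(\zeta-w)^{\epsilon\epsilon'}$, expanded in
$w/\zeta$. Hence $Z_i^\pm(\zeta)Z_i^\pm(w)$ is regular and antisymmetric, and
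$\{Z_i^+(\zeta),Z_i^-(w)\}=\sum_{k\in\bf Z}\zeta^kw^{-k-1}$. Taking
$q$-differences gives two properties.
\begin{itemize}
\item[(F1)] $\chi_i^\pm(\zeta)\chi_i^\pm(w)$ is regular and antisymmetric.
\item[(F2)] $\{\chi_i^+(\zeta),\chi_i^-(w)\}$ is a scalar series that has no
$w^{-1}$ term and is killed by $(\zeta-pw)(\zeta-p^{-1}w)$.
\end{itemize}

\begin{prop}\label{P:ope}
The field $B^\pm(\zeta)$ commutes with $X_j^\pm(w)$ for all $j$, and with
$X_j^\mp(w)$ for $j\ge2$. With $\rho=q_1^{\mp1}$,
\begin{equation}\label{E:exch}
[B^\pm(\zeta),x_1^\mp(k+1)]_\rho
=\rho\,\zeta\,[B^\pm(\zeta),x_1^\mp(k)]_{\rho^{-1}}\qquad(k\in{\bf Z}).
\end{equation}
\end{prop}

\pf For $j\ge2$ every factor of $X_j^+$ and $X_j^-$ commutes with every factor
of $B^\pm$. Let $j=1$. The factor $\chi_2$ commutes with $B^\pm$, and the
definition of $a_{\ov1}(l)$ gives the contractions
\[
\begin{array}{ll}
A^\pm(\zeta)Y_1^\pm(w):\ (\zeta-w)^{-1},\qquad&
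Y_1^\pm(w)A^\pm(\zeta):\ (w-\zeta)^{-1},\\[2pt]
A^\pm(\zeta)Y_1^\mp(w):\ \zeta-\rho w,&
Y_1^\mp(w)A^\pm(\zeta):\ w-\rho\zeta .
\end{array}
\]
By (F1), $\chi_1^\pm(\zeta)\chi_1^\pm(w)$ is $\zeta-w$ times a regular
symmetric series. This cancels the poles in the first row, so $B^\pm$ commutes
with $X_1^\pm$. By the second row,
\[
(w-\rho\zeta)B^\pm(\zeta)X_1^\mp(w)-(\rho w-\zeta)X_1^\mp(w)B^\pm(\zeta)
\]
has the factor
$(w-\rho\zeta)(\zeta-\rho w)\{\chi_1^\pm(\zeta),\chi_1^\mp(w)\}$, which is
zero by (F2). The coefficient of $w^{-k-1}$ gives (\ref{E:exch}). \eop

\subsection{A criterion for intertwining}

Let $M$ and $N$ be $U$-modules on which $\gamma^{1/2}$ acts by the same
scalar, and put $H=\Hom(M,N)[[z^{\pm1}]]$. For $T$ in $H$ or in $U$, and
$0\le i\le n$, define
\[
E_iT=t_i^{-1}[T,e_i],\qquad F_iT=Tf_i-f_it_iTt_i^{-1}.
\]
We say that $T$ has weight $\nu\in P$ if $t_iTt_i^{-1}=q^{(\al_i|\nu)}T$ for
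all $i$. In that case $F_iT=[T,f_i]_{q^{(\al_i|\nu)}}$.

The operators $E_i$, $F_i$ and conjugation by $t_i$ satisfy the defining
relations of $e_i$, $f_i$ and $t_i$. Indeed, they come from the right adjoint
action $T\mapsto\sum S(u_{(1)})Tu_{(2)}$, composed with the anti-automorphism
$\sigma$ that fixes $e_i,f_i$ and inverts $t_i$.

Call a module {\it $i$-finite} if it is a sum of finite-dimensional modules
over $U_i=\langle e_i,f_i,t_i^{\pm1}\rangle$.

\begin{lemma}[cf.\ {\cite[Lemma B.2]{KMPY}}]\label{L:van}
Let $M$ and $N$ be $i$-finite, and let $T\in H$ have weight $\nu$. If $E_iT=0$
and $(\al_i|\nu)<0$, or if $F_iT=0$ and $(\al_i|\nu)>0$, then $T=0$.
\end{lemma}

\pf We may treat one coefficient of $T$ at a time. Given a finite-dimensional
$U_i$-submodule $M'\subset M$, choose a finite-dimensional $U_i$-submodule
$N'\supset TM'$. Then $\Hom(M',N')$ is a finite-dimensional $U_q(sl_2)$-module
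under $E_i$ and $F_i$. It has no highest weight vector of negative weight and
no lowest weight vector of positive weight. So $T$ vanishes on $M'$. \eop

\begin{prop}\label{P:crit}
Let $M$ and $N$ be $1$-finite. Suppose that $\phi\in H$ has weight $\vep_1$,
commutes with all $x_j^+(k)$ and with $f_2,\dots,f_n$, and satisfies
\begin{equation}\label{E:hyp}
[\phi,x_1^-(1)]_{q_1^{-1}}=\gamma\,q^{n+1}q_1^{-1}z\,[\phi,f_1]_{q_1}.
\end{equation}
Define $\Phi=\sum_a\Phi_a\otimes v_a$ by $\Phi_{\ov1}=\phi$ and
(\ref{E:recI}). Then $\Phi u=\Delta(u)\Phi$ for all $u\in U$.
\end{prop}

\pf Let $W$ be the ${\bf K}[z^{\pm1}]$-dual of $V_z$, on which $u$ acts by the
transpose of $\sigma(u)$. The dual basis vector $v_a^*$ has weight
$-\mathrm{wt}\,v_a$, and for $1\le k<n$
\[
\begin{array}{llll}
f_kv^*_{\ov k}=-v^*_{\ov{k+1}},&f_nv^*_{\ov n}=v^*_n,&f_kv^*_{k+1}=v^*_k,&
f_0v^*_1=z^{-1}v^*_{\ov1},\\
e_kv^*_{\ov{k+1}}=-v^*_{\ov k},&e_nv^*_n=v^*_{\ov n},&e_kv^*_k=v^*_{k+1},&
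e_0v^*_{\ov1}=zv^*_1 .
\end{array}
\]
Let $\iota:W\to H$ be the ${\bf K}[z^{\pm1}]$-linear map $v_a^*\mapsto\Phi_a$.
It preserves weights. Comparing components shows that $\Phi$ intertwines $e_i$
if and only if $E_i\iota=\iota e_i$, and that it intertwines $f_i$ if and only
if $F_i\iota=\iota f_i$.

(a) {\it The indices $i\ge1$.} We have $E_i\phi=0$ for $i\ge1$ and $F_i\phi=0$
for $i\ge2$. Since $\langle h_1,\vep_1\rangle=1$, the $U_q(sl_2)$ relations
give $E_1F_1^2\phi=0$. Lemma \ref{L:van} then gives the Serre-like relation
\[
F_1^2\phi=0 .
\]
By (P) there is a $U_q(sp_{2n})$-map from the ${\bf K}$-span of the $v_a^*$ to
$H$ that sends $v^*_{\ov1}$ to $\phi$. By (\ref{E:recI}) it agrees with
$\iota$.

(b) {\it The generator $e_0$.} In Section 4 we prove, using only (a) and the
hypotheses, that
\begin{equation}\label{E:key}
E_0\phi=z\Phi_1 .
\end{equation}
This says that $E_0\iota-\iota e_0$ kills $v^*_{\ov1}$. By (a), this map
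intertwines $f_1,\dots,f_n$, because they commute with $e_0$. Under these
operators $v^*_{\ov1}$ generates $W$ over ${\bf K}[z^{\pm1}]$, so the map is
zero.

(c) {\it The generator $f_0$.} By (\ref{E:e0}), $f_0$ is a polynomial in the
$x_j^+(k)$ times $K_\theta$. Hence $F_0\phi=[\phi,f_0]_{q^{-1}}=0$, and
$F_0\iota-\iota f_0$ kills $v^*_{\ov1}$. By (a) and (b), this map intertwines
$e_0,\dots,e_n$, because each $[e_i,f_0]$ lies in ${\bf K}[t_0^{\pm1}]$. Under
these operators too, $v^*_{\ov1}$ generates $W$. So the map is zero. \eop

\subsection{Proof of Theorem \ref{T:main}}

{\it The modules.} Each $\langle h_1,\mu_i\rangle$ is $0$ or $1$, so
$f_1^2|\mu_i\rangle=0$ by irreducibility. By the Serre relations, the vectors
on which $f_1$ is nilpotent form a submodule. Also $e_1$ is locally nilpotent
on any highest weight module. Hence $V(\mu_i)$ is $1$-finite.

By (F1) and (F2), $B^\pm$ anticommutes with $Q_1^-$, and it commutes with the
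other $Q_k^-$. It shifts $(\al,\be)$ by $\pm(\vep_1,\vep_1)$. As $P/Q$ has
order two, it maps $V(\mu_i)$ to $V(\mu_j)$.

Write $\al=\sum m_k\vep_k$ and $\be=\sum l_k\vep_k$. Apart from the
oscillators, $B^+$ contributes $\zeta^{l_1-m_1-1}$ and degree
$m_1-l_1+\frac12$, while $B^-$ contributes $\zeta^{m_1-l_1}$ and degree
$l_1-m_1-\frac12$. So the coefficient of $\zeta^m$ in $B^\pm$ has degree
$-m-\frac12$. Since $s=\frac12+r_j-r_i$, the series $\zeta^sB^\pm(\zeta)$ has
integral powers and the required degrees.

\medskip
\noindent{\it Part 1.} Apply Proposition \ref{P:crit} to
$\phi=c_{ij}\zeta^sB^+(\zeta)$. Its hypotheses hold by Proposition
\ref{P:ope}. In particular, (\ref{E:hyp}) is (\ref{E:exch}) with $k=0$,
because $\zeta=q^{n+1/2}z=\gamma q^{n+1}z$.

\medskip
\noindent{\it Part 2.} Write $M^\omega$ for a module $M$ twisted by $\omega$.
Twisting preserves $1$-finiteness. On the Chevalley generators one checks that
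$\Delta\omega=(\omega\otimes\omega)\Delta^{\rm op}$. So an intertwiner
$M\to V_z\otimes N$ is the same as an intertwiner
$M^\omega\to N^\omega\otimes V_z^\omega$. By (\ref{E:e0}), the map
\[
v_k\mapsto(-1)^{k-1}v_{\ov k},\qquad v_{\ov k}\mapsto(-1)^{k-1}v_k
\]
is an isomorphism $V_{z'}\to V_z^\omega$, where $z'=q^{-n-1}z^{-1}$.

Apply Proposition \ref{P:crit} to $V(\mu_i)^\omega$, $V(\mu_j)^\omega$, the
variable $z'$ and $\psi=c'_{ij}\zeta^sB^-(\zeta)$. In terms of the untwisted
action, $\psi$ must have weight $-\vep_1$, commute with all $x_k^-(l)$ and
with $e_2,\dots,e_n$, and satisfy
\[
[\psi,x_1^+(-1)]_{q_1^{-1}}
=\gamma^{-1}q^{n+1}q_1^{-1}z'\,[\psi,e_1]_{q_1}.
\]
All this holds by Proposition \ref{P:ope}. The last condition is
(\ref{E:exch}) with $k=-1$, because $\gamma^{-1}q^{n+1}z'=\zeta^{-1}$ for
$\zeta=q^{-1/2}z$. We obtain a type II operator with $\Psi_1=\psi$. The
formulas (\ref{E:recII}) are among its intertwining relations with
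$e_1,\dots,e_n$.

\medskip
\noindent{\it Part 3.} A nonzero vertex operator of either type is nonzero on
the generator $|\mu_i\rangle$. Among the nonzero coefficients of the series
$\Phi_a(z)|\mu_i\rangle$ (or $\Psi_a(z)|\mu_i\rangle$), choose one, $u$, of
maximal affine weight. Since $e_k|\mu_i\rangle=0$, the intertwining relations
express $e_ku$ as a multiple of another such coefficient. By maximality,
$e_ku=0$ for $0\le k\le n$. So $u$ is a multiple of $|\mu_j\rangle$. Its weight
and degree show that it is the coefficient of $v_{ij}z^0$.

Thus a vertex operator is determined by this one coefficient. Negative powers
of $z$ are excluded by degree. The operators in parts 1 and 2 are nonzero:
each $V(\mu_i)$ contains a vacuum $|\al,\be\rangle$ with all $l_k\le0$, and
$B^\pm(\zeta)$ does not vanish on a vacuum. Finally,
$B^+(\zeta)|0,0\rangle=b_1(-1)|\vep_1,\vep_1\rangle+O(\zeta)$ gives
$c_{12}=1$. \eop

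\section{Proof of $E_0\phi=z\Phi_1$}

Write $x_j=x_j^-(1)$ and
\[
G=F_2\cdots F_{n-1}F_nF_{n-1}\cdots F_2,\qquad y=Gx_1\in U .
\]
For $n=2$ this means $G=F_2$. The element $y$ has weight $-\vep_1-\vep_2$.
Each of the $2n-2$ brackets in $b$ has the form $[f_i,a]_v$ with
$v=q^{-(\al_i|\mathrm{wt}\,a)}$, so it equals $-vF_ia$. The product of the
parameters $v$ is $q^{1-n}$. Hence
\begin{equation}\label{E:e0y}
e_0=\frac{(-q)^{1-n}}{[2]_1}\,(F_1y)\,K_\theta^{-1}.
\end{equation}

\begin{lemma}\label{L:y}
$E_1F_1y=[2]_1\,y$.
\end{lemma}

\pf By (\ref{E:dr}), $F_{j+1}x_j=-F_jx_{j+1}$. As $F_{j+1}$ commutes with
$F_1,\dots,F_{j-1}$, induction gives
\[
F_n\cdots F_2x_1=(-1)^{n-1}F_1\cdots F_{n-1}x_n ,
\]
an identity also found in \cite[Lemma 5.1]{JK}. So $y$ lies in the
$U_q(sl_n)$-module $L$ generated by $x_n$ under the $E_i,F_i$ with $1\le i<n$.

By (\ref{E:dr}) and the Serre relation, $E_ix_n=0$ for $i<n$, $F_ix_n=0$ for
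$i<n-1$, and $F_{n-1}^3x_n=0$. By (P), $L$ is the irreducible module of
highest weight $-2\vep_n$, a $q$-symmetric square. Its weights
$-\vep_k-\vep_l$ $(k\le l)$ have multiplicity one. Therefore $y$ lies in the
middle weight space of the three-dimensional $U_1$-module with weights
$-2\vep_2$, $-\vep_1-\vep_2$, $-2\vep_1$. There $E_1F_1$ acts by $[2]_1$. \eop

\noindent{\it Proof of (\ref{E:key}).} We compute $E_1E_0\phi$ in three steps.
First, $t_0=\gamma K_\theta^{-1}$ and $K_\theta\phi K_\theta^{-1}=q\phi$, so
(\ref{E:e0y}) gives
\[
E_0\phi=\frac{(-q)^{1-n}}{\gamma\,q\,[2]_1}\,[\phi,F_1y]_{q^{-1}} .
\]
Next, $\phi$ commutes with $e_1$ and $t_1^{-1}\phi\,t_1=p^{-1}\phi$. With
Lemma \ref{L:y} this gives
\[
E_1[\phi,F_1y]_{q^{-1}}=p^{-1}[\phi,E_1F_1y]_{p^{-1}}
=p^{-1}[2]_1\,[\phi,y]_{p^{-1}} .
\]
Finally, $\phi$ commutes with $f_i$ and $t_i$ for $i\ge2$, so $G$ commutes
with left and right multiplication by $\phi$. By (\ref{E:hyp}) and
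(\ref{E:recI}),
\begin{align*}
[\phi,y]_{p^{-1}}=G\,[\phi,x_1]_{p^{-1}}
&=\gamma\,q^{n+1}p^{-1}z\,GF_1\phi\\
&=(-1)^{n-1}\gamma\,q^{n+1}p^{-1}z\,\Phi_2 .
\end{align*}
The three constants multiply to $1$, so $E_1E_0\phi=z\Phi_2$.

By step (a) of Proposition \ref{P:crit}, $E_1\Phi_1=\Phi_2$. Thus
$E_0\phi-z\Phi_1$ is killed by $E_1$. It has weight $-\vep_1$, so it is zero
by Lemma \ref{L:van}. \eop

\section{The case $n=1$}

Here $q_1=q$, $e_0=x_1^-(1)t_1^{-1}$ and
$f_0=t_1x_1^+(-1)=q^2\omega(e_0)$. Theorem \ref{T:main} holds once $[k/2]$ is
replaced by $[k]$ in $A^\pm$. These are the formulas of Koyama
\cite[Theorem 4.2]{K}, and they take the place of the terms $\delta_{n1}$
printed in \cite{JK}. The proof changes in two places.

In Proposition \ref{P:ope} we now have $\rho=q^{\mp1}$. The contractions in
the first row are the two expansions of $1/g$, where
$g=(\zeta-pw)(\zeta-p^{-1}w)$. The product
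$\chi_1^\pm(\zeta)\chi_1^\pm(pw)\chi_1^\pm(p^{-1}w)$ is regular. By (F1) it is
divisible by $g$, and it is unchanged when its first factor is moved to the
end. So $B^\pm$ commutes with $X_1^\pm$. The contractions in the second row
are $(\zeta-w)(\zeta-\rho w)$ and $(w-\zeta)(w-\rho\zeta)$. Thus
(\ref{E:exch}) follows from
\[
(\zeta-w)(\zeta-qw)(\zeta-q^{-1}w)\,
[\chi_1^\pm(\zeta),\chi_1^\mp(pw)\chi_1^\mp(p^{-1}w)]=0,
\]
which holds by (F2).

In Proposition \ref{P:crit}, hypothesis (\ref{E:hyp}) now reads
$E_0\phi=zF_1\phi$. This is (\ref{E:key}) itself, so Section 4 is not needed.
The modules $V(\mu_1)$ and $V(\mu_2)$ are still $1$-finite. The modules
$V(\mu_3)$ and $V(\mu_4)$, and their twists, are $0$-finite instead. For them,
$F_0\phi=0$ gives $F_0E_0^2\phi=0$, and then $E_0^2\phi=0$ by Lemma
\ref{L:van}. Since $E_0$ commutes with $F_1$, we get
$z^2F_1^2\phi=E_0^2\phi=0$, which is what step (a) requires. \eop

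\begin{thebibliography}{99}

\bibitem{B} J. Beck, Braid group action and quantum affine algebras,
{\it Comm. Math. Phys.} {\bf 165} (1994), 555--568.

\bibitem{Dr} V. G. Drinfeld, A new realization of Yangians and quantized
affine algebras, {\it Soviet Math. Dokl.} {\bf 36} (1988), 212--216.

\bibitem{FF} A. J. Feingold and I. B. Frenkel, Classical affine algebras,
{\it Adv. Math.} {\bf 56} (1985), 117--172.

\bibitem{FR} I. B. Frenkel and N. Yu. Reshetikhin, Quantum affine algebras and
holonomic difference equations, {\it Comm. Math. Phys.} {\bf 146} (1992),
1--60.

\bibitem{Ja} J. C. Jantzen, {\it Lectures on Quantum Groups}, Grad. Stud.
Math. 6, Amer. Math. Soc., 1996.

\bibitem{JMMN} M. Jimbo, K. Miki, T. Miwa and A. Nakayashiki, Correlation
functions of the XXZ model for $\Delta<-1$, {\it Phys. Lett. A} {\bf 168}
(1992), 256--263.

\bibitem{JM} M. Jimbo and T. Miwa, {\it Algebraic Analysis of Solvable Lattice
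Models}, CBMS Regional Conf. Ser. Math. 85, Amer. Math. Soc., 1995.

\bibitem{J} N. Jing, On Drinfeld realization of quantum affine algebras,
arXiv:q-alg/9610035.

\bibitem{JK} N. Jing and Y. Koyama, Vertex operators of admissible modules of
$U_q(C_n^{(1)})$, arXiv:q-alg/9701036.

\bibitem{JKM} N. Jing, Y. Koyama and K. C. Misra, Bosonic realizations of
$U_q(C_n^{(1)})$, arXiv:q-alg/9701035.

\bibitem{JMi} N. Jing and K. C. Misra, $q$-Vertex operators for quantum affine
algebras, arXiv:math/9901026.

\bibitem{KMPY} M. Kashiwara, T. Miwa, J.-U. H. Petersen and C. M. Yung,
Perfect crystals and $q$-deformed Fock spaces, {\it Selecta Math. (N.S.)}
{\bf 2} (1996), 415--499.

\bibitem{K} Y. Koyama, Bosonization of admissible representations of
$U_q(\widehat{sl}_2)$ at level $-\frac12$ and $q$-vertex operators,
arXiv:q-alg/9605029.

\end{thebibliography}
\end{document}
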